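\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\GK}{{\rm GK}\,}
\newcommand{\fd}{{\rm fd}}
\newcommand{\lfd}{{\rm lfd}}
\newcommand{\fdim}{{\rm d}}
\newcommand{\trdeg}{{\rm tr.deg}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{A Sharp Bound for the Gelfand-Kirillov Dimension of Commutative
Subalgebras of Simple Algebras, and Subfields of their Localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In what follows $K$ is a field, and $\ot$ and $\dim$ without a subscript are
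taken over $K$. Algebras are associative and unital, their subalgebras and
subfields contain $K$, and modules are left modules.

How large can a commutative subalgebra of a simple algebra be? In a Weyl
algebra of characteristic zero it takes up at most half of the
Gelfand-Kirillov dimension, whereas a simple quantum torus of dimension $n$ may
contain a polynomial algebra in $n-1$ variables. Bavula \cite{Bav04} showed that
the proportion is controlled by a second growth invariant, the filter
dimension. In this paper we find the optimal bound of this kind.

{\bf The filter dimension and Bavula's bound}. Our standing assumption is
\begin{quote}
$(*)$ \ {\em $A$ is a simple finitely generated algebra, its centre is
algebraic over $K$, and $0<n:=\GK(A)<\infty$.}
\end{quote}
The filter dimension $\fd(A)$ and the left filter dimension
$\lfd(A)\leq\fd(A)$ measure how long it takes to get from a nonzero element of
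$A$ back to $1$. Their definitions are recalled in Section \ref{smain}. As in
\cite{Bav04}, $\fdim$ denotes either one of them,
$Q_r:=K(t_1,\ldots,t_r)$ is the field of rational functions, and
$$f_A:=\max\{\fdim_{Q_r}(Q_r\ot A)\,|\,0\leq r\leq n\}.$$

\begin{theorem}\label{old}
{\rm (\cite[Theorem 1.5]{Bav04}, \cite[Theorem 7.2]{Bav06})} If $A$ satisfies
$(*)$ and is central, then every commutative subalgebra $C$ of $A$ satisfies
$$\GK(C)\leq n\left(1-\frac{1}{f_A+\max\{f_A,1\}}\right).$$
\end{theorem}

We know of no later improvement of this inequality. Without reference to the
filter dimension, Zhang \cite{Zhang} proved that the commutative subalgebras of
the quotient division algebra of a finitely generated Ore domain $A$ have
Gelfand-Kirillov dimension at most $\GK(A)$. Bell \cite{Bell} lowered this to
$\GK(A)-1$ when $A$ satisfies no polynomial identity, as conjectured by Small.

{\bf The sharp bound for commutative subalgebras}. Our main result removes the
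maximum from Theorem \ref{old}. (If $f_A=\infty$, read $f_A/(f_A+1)$ as $1$.)

\begin{theorem}\label{main}
If $A$ satisfies $(*)$, then every commutative subalgebra $C$ of $A$ satisfies
$$\GK(C)\leq n\left(1-\frac{1}{f_A+1}\right)=\frac{nf_A}{f_A+1}.$$
Moreover, $f_A=\fd(A)$ if $\fdim=\fd$ and $K$ is infinite, and $f_A=\lfd(A)$ if
$\fdim=\lfd$ and $K$ is uncountable.
\end{theorem}

The two bounds agree for $f_A\leq1$. For $1<f_A<\infty$ the guaranteed gap
$\GK(A)-\GK(C)$ grows from $n/(2f_A)$ to $n/(f_A+1)$. The next theorem shows
that this cannot be improved for any pair of integers $1\leq m<n$.

\begin{theorem}\label{sharp}
Let $K$ be uncountable and let $1\leq m<n$ be integers. There is a central
simple finitely generated Noetherian domain $T$ that contains a polynomial
algebra in $m$ variables and has
$$\GK(T)=n,\qquad \lfd(T)=\frac{m}{n-m}.$$
If $m\geq n/2$ then also $\fd(T)=m/(n-m)$. If $m<n/2$ then $\fd(T)\geq1$.
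\end{theorem}

The algebras $T$ are quantum tori, see Section \ref{stori}.

\begin{corollary}\label{exact}
Let $K$ be uncountable, $n\geq2$ an integer and $f\geq1/(n-1)$ a real number.
Among the simple finitely generated algebras $A$ with $\GK(A)=n$ and
$\lfd(A)\leq f$, the largest Gelfand-Kirillov dimension of a commutative
subalgebra is exactly $\lfloor nf/(f+1)\rfloor$. For $f\geq1$ and
$\lfloor nf/(f+1)\rfloor\geq n/2$, the same holds with $\fd$ in place of $\lfd$.
\end{corollary}

{\it Proof}. Since $A$ has countable dimension and $K$ is uncountable, the
centre of $A$ is algebraic over $K$. So Theorem \ref{main} gives the upper
bound. The integer $m=\lfloor nf/(f+1)\rfloor$ satisfies $1\leq m<n$ and
$m/(n-m)\leq f$, so Theorem \ref{sharp} shows that the bound is attained.
$\Box$

{\it Example}. For $n=12$ and $f_A=2$, Theorem \ref{old} gives $\GK(C)\leq9$.
The exact bound is $8$.

{\it Remark}. Bavula proved that $\fd(A)\geq\frac12$ and asked whether always
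$\fd(A)\geq1$ \cite[Section 3]{Bav06}. Greenfeld, Moreira and Zelmanov
\cite{GMZ} realized every real number $\geq1$ as a filter dimension. Theorem
\ref{sharp} shows that the {\em left} filter dimension takes every positive
rational value and can be smaller than $\fd$. It does not answer the question
about $\fd$ itself.

{\bf Subfields of localizations}. In \cite[Theorem 3.1]{Bav04} the bound of
Theorem \ref{old} is proved for the transcendence degree of subfields of Ore
localizations of $A$. That proof goes through the Krull dimension and needs a
further hypothesis:
\begin{quote}
(H) \ {\em for all $r\geq0$, the algebra $Q_r\ot A$ is finitely partitive and
its finitely generated modules have integer Gelfand-Kirillov dimension over
$Q_r$.}
\end{quote}
For $f_A\geq1$ we obtain the sharp bound and dispense with (H).

\begin{theorem}\label{fields}
Let $A$ satisfy $(*)$, let $B=S^{-1}A\neq0$ be a left Ore localization of $A$,
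and let $L$ be a subfield of $B$. Then
$$\trdeg_K(L)\leq
\begin{cases}
\dfrac{nf_A}{f_A+1} & \text{if } f_A\geq1,\\[3mm]
n\min\{f_A,\frac12\} & \text{if } f_A<1.
\end{cases}$$
\end{theorem}

The theorem applies in particular to the quotient division algebra of any
domain satisfying $(*)$. The algebras of Theorem \ref{sharp} with $m\geq n/2$
give equality.

{\it Remark}. For $f_A<1$, Theorem \ref{fields} falls short of $nf_A/(f_A+1)$,
by a factor of at most $\frac32$. In that range \cite[Theorem 3.1]{Bav04} gives
$nf_A/(f_A+1)$ under (H). Hence under (H) this bound holds for subfields for all
values of $f_A$. We do not know whether (H) can be dropped when $f_A<1$.

{\bf The proofs}. For Theorem \ref{main} we keep Bavula's module $A\ot_PQ$,
where $P\subseteq A$ is a polynomial algebra with field of fractions $Q$. The
new step is a lower bound for the growth of this module that uses the
commutativity of $P$ a second time. It rests on an argument from the theory of
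locally linearly dependent operators \cite{Am,BS}. In a localization one must
also control denominators. We do this with almost invariant subspaces, as Zhang
and Bell do, together with Petridis' proof of Pl\"unnecke's inequality
\cite{Pet}, which Lecouvey \cite{Lec} carried over to vector spaces. The
computation of $\lfd(T)$ uses the compactness argument of Bieri and Strebel
\cite{BiSt}, developed for quantum tori by Brookes and Groves \cite{BG}. We
include proofs of these tools in the form in which we need them.


\section{Proof of Theorem \ref{main}}\label{smain}

{\bf Growth and return functions}. The {\em degree} of a function
$\phi:\N\to\N$ is
$$\gamma(\phi):=\inf\{r\geq0\,|\,\phi(i)\leq i^r\text{ for }i\gg0\}.$$
For functions of finite degree,
$$\gamma(\phi+\psi)\leq\max\{\gamma(\phi),\gamma(\psi)\},\quad
\gamma(\phi\psi)\leq\gamma(\phi)+\gamma(\psi),\quad
\gamma(\phi\circ\psi)\leq\gamma(\phi)\gamma(\psi).$$
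A product of subspaces always means the span of the products of their elements.
A {\em standard filtration} of a finitely generated algebra $A$ is given by
$A_i:=A_1^i$, where $A_1$ is a finite dimensional generating subspace containing
$1$. Then $\GK(A)=\gamma(i\mapsto\dim A_i)$. For a polynomial algebra $P$ in $m$
variables, $P_i$ is the space of polynomials of degree $\leq i$, so
$\dim P_i=\binom{i+m}{m}$.

Let $A$ be simple with centre $Z$ algebraic over $K$. Its {\bf return function}
and {\bf left return function} are
\begin{align*}
\nu(i)&:=\min\{j\,|\,1\in A_jaA_j\text{ for all }0\neq a\in A_i\},\\
\lambda(i)&:=\min\{j\,|\,1\in AaA_j\text{ for all }0\neq a\in A_i\}.
\end{align*}
They are finite, and their degrees $\fd(A):=\gamma(\nu)$ and
$\lfd(A):=\gamma(\lambda)$ do not depend on the standard filtration
\cite[Section 2]{Bav06}. Clearly $\lambda\leq\nu$.

The ring $Q_r\ot Z$ is a domain which is integral over $Q_r$, so it is a field.
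Therefore $Q_r\ot A=(Q_r\ot Z)\ot_ZA$ is simple, with centre algebraic over
$Q_r$, and $f_A$ is defined. We always filter $Q_r\ot A$ by the spaces
$Q_r\ot A_i$. The first lemma gives the last sentence of Theorem \ref{main}.

\begin{lemma}\label{base}
If $K$ is infinite then $\fd_{Q_r}(Q_r\ot A)\leq\fd(A)$ for all $r$. If $K$ is
uncountable then $\lfd_{Q_r}(Q_r\ot A)\leq\lfd(A)$ for all $r$.
\end{lemma}

{\it Proof}. By induction it is enough to treat $Q_1=K(t)$. Let
$0\neq a\in K(t)\ot A_i$. After scaling, $a\in K[t]\ot A_i$, and $a(\tau)\neq0$
for all but finitely many $\tau\in K$. There are $N$ and $j$ such that
$1\in A_Na(\tau)A_j$ for infinitely many $\tau$. In the first case take
$N=j=\nu(i)$. In the second case take $j=\lambda(i)$; some $N$ serves infinitely
many $\tau$ because $K$ is uncountable.

Form the matrix over $K[t]$ whose columns are the coordinates of the elements
$xay$, with $x$ and $y$ running through bases of $A_N$ and $A_j$. For infinitely
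many $\tau$, adjoining the coordinate column of $1$ does not change the rank at
$t=\tau$. Hence it does not change the rank over $K(t)$. This means that
$1\in(K(t)\ot A_N)\,a\,(K(t)\ot A_j)$. So the return function in question does
not increase on passing to $K(t)\ot A$. $\Box$

{\bf Commuting operators}. The perturbation argument in the next proof is the
standard one for locally linearly dependent operators, see \cite{Am,BS}.
Commutativity is used only in the last line.

\begin{lemma}\label{vector}
Let $E$ be an infinite field, $\Lambda$ a commutative $E$-algebra and $M$ a
$\Lambda$-module. Let $U\subseteq\Lambda$ and $V\subseteq M$ be finite
dimensional $E$-subspaces such that $u^2V\neq0$ for all $0\neq u\in U$. Then
$\dim_E(Uv)=\dim_E(U)$ for some $v\in V$.
\end{lemma}

{\it Proof}. Choose $v\in V$ with $r:=\dim_E(Uv)$ maximal, and let
$u_1v,\ldots,u_rv$ be a basis of $Uv$, where $u_1,\ldots,u_r\in U$. Let $u\in U$
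satisfy $uv=0$. We must show that $u=0$. For $v'\in V$ and $0\neq\tau\in E$, the
$r+1$ vectors
$$u_1(v+\tau v'),\ \ldots,\ u_r(v+\tau v'),\quad uv'=\tau^{-1}u(v+\tau v')$$
lie in $U(v+\tau v')$, so they are linearly dependent. Thus
$u_1(v+\tau v')\wedge\cdots\wedge u_r(v+\tau v')\wedge uv'$ is a polynomial in
$\tau$ with infinitely many zeros. It therefore vanishes at $\tau=0$, which says
that $uv'\in Uv$. Hence $u^2V\subseteq uUv=Uuv=0$, and so $u=0$. $\Box$

The first statement below is the argument behind Bavula's first filter
inequality \cite[Section 3]{Bav06}. The second is what improves Theorem
\ref{old}.

\begin{proposition}\label{growth}
Let $E$ be an infinite field and $R$ a simple finitely generated $E$-algebra
whose centre is algebraic over $E$. Let $\{R_i\}$ be a standard filtration with
left return function $\lambda$, and let $w$ be a nonzero element of an
$R$-module.
\begin{enumerate}
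\item No nonzero element of $R_i$ annihilates $R_{\lambda(i)}w$. Consequently,
$$\dim_ER_i\leq\dim_E(R_{\lambda(i)}w)\cdot\dim_E(R_{i+\lambda(i)}w).$$
\item If $R_1$ contains $m$ commuting elements that are algebraically
independent over $E$, then
$$\binom{i+m}{m}\leq\dim_E(R_{i+\lambda(2i)}w).$$
\end{enumerate}
\end{proposition}

{\it Proof}. 1. If $0\neq a\in R_i$ then $w\in RaR_{\lambda(i)}w$, so
$aR_{\lambda(i)}w\neq0$. Thus $R_i$ embeds in
$\Hom_E(R_{\lambda(i)}w,R_{i+\lambda(i)}w)$.

2. Let $\Lambda$ be the polynomial $E$-algebra generated by the $m$ elements.
Let $U\subseteq R_i$ be its subspace of polynomials of degree $\leq i$, and put
$V:=R_{\lambda(2i)}w$. If $0\neq u\in U$ then $0\neq u^2\in R_{2i}$, so
$u^2V\neq0$ by statement 1. Lemma \ref{vector} gives
$\dim_EU\leq\dim_E(UV)$, and $UV\subseteq R_{i+\lambda(2i)}w$. $\Box$

{\bf Proof of Theorem \ref{main}}.

By Noether normalization, $\GK(C)$ is the supremum of the integers $m$ such that
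$C$ contains a polynomial algebra $P=K[x_1,\ldots,x_m]$. Fix such a $P$ with
$m\geq1$. Then $m\leq n$, so we may assume that $f_A<\infty$. Choose the
standard filtration so that $x_1,\ldots,x_m\in A_1$. Let $Q\simeq Q_m$ be the
field of fractions of $P$, and put
$$R:=Q\ot A,\qquad d:=\lfd_Q(R)\leq f_A,\qquad h:=n-m.$$
The space $A\ot_PQ$ is an $R$-module, with $A$ acting on the left factor and $Q$
on the right one. Its element $w:=1\ot1$ is nonzero, because no nonzero element
of $P$ annihilates $1\in A$.

As in \cite[Proposition 2.2]{Bav04}, choose $b_1,\ldots,b_r\in A_j$ such that
$b_1w,\ldots,b_rw$ is a $Q$-basis of $R_jw$. The $b_s$ are right linearly
independent over $P$, and $\sum_sb_sP_j\subseteq A_{2j}$. Hence
$$\dim_Q(R_jw)\cdot\binom{j+m}{m}\leq\dim A_{2j},\qquad\text{so}\qquad
\gamma(j\mapsto\dim_Q(R_jw))\leq h.$$
The elements $1\ot x_1,\ldots,1\ot x_m$ of $R_1$ commute and are algebraically
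independent over the infinite field $Q$. So both parts of Proposition
\ref{growth} apply, and we take degrees.

If $d\geq1$, part 2 gives $m\leq dh$. If $d\leq1$, part 1 gives $n\leq dh+h$,
which is again $m\leq dh$. In both cases $m\leq f_A(n-m)$, that is,
$m\leq nf_A/(f_A+1)$. The last sentence of the theorem follows from Lemma
\ref{base}. $\Box$

{\it Remark}. The bound for isotropic subalgebras of strongly simple Poisson
algebras in \cite[Theorem 4.1]{Bav04} is obtained by a direct application of
Theorem \ref{old}. Using Theorem \ref{main} instead replaces the denominator
$f+\max\{f,1\}$ in that bound by $f+1$.


\section{Subfields of Localizations, Proof of Theorem \ref{fields}}

If $x_1,\ldots,x_m$ are commuting fractions, we have no linear bound for the
degree of a common denominator of all polynomials of degree $\leq k$ in them. We
avoid such denominators. Instead we find subspaces of $A$, in degree about $k$,
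whose dimension less than doubles on multiplication by all these polynomials.

{\bf A linear form of Pl\"unnecke's inequality}. The next lemma and its proof
are those of Petridis \cite{Pet} and Lecouvey \cite[Section 3]{Lec}, stated for
an arbitrary module.

\begin{lemma}\label{pluennecke}
Let $P$ be a polynomial algebra, $W$ a $P$-module and $\kappa\geq1$. Let
$V\neq0$ be a finite dimensional subspace of $W$ with
$\dim(P_1V)\leq\kappa\dim V$. Then there is a nonzero subspace $X\subseteq V$
such that
$$\dim(P_k\Phi X)\leq\kappa^k\dim(\Phi X)$$
for all $k\geq0$ and all finite dimensional subspaces $\Phi\subseteq\End_P(W)$.
\end{lemma}

{\it Proof}. Among the nonzero subspaces $X\subseteq V$ with
$\dim(P_1X)\leq\kappa\dim X$, choose one of least dimension. Every proper
subspace $X'$ of $X$ satisfies $\dim(P_1X')\geq\kappa\dim X'$. Therefore
$$\dim(P_1X/P_1X')\leq\kappa\dim(X/X')\quad\text{for all }X'\subseteq X.$$
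Let $\varphi\in\End_P(W)$, let $Z\subseteq W$ be a finite dimensional subspace,
and put $X':=X\cap\varphi^{-1}(Z)$. The map $\varphi$ induces an isomorphism
$X/X'\to(Z+\varphi X)/Z$ and a surjection
$P_1X/P_1X'\to P_1(Z+\varphi X)/P_1Z$. So
$$\dim P_1(Z+\varphi X)-\dim P_1Z\leq\kappa\,(\dim(Z+\varphi X)-\dim Z).$$
Let $\varphi_1,\ldots,\varphi_r$ be a basis of $\Phi$. Adding these inequalities
for $\varphi=\varphi_s$ and $Z=\varphi_1X+\cdots+\varphi_{s-1}X$,
$s=1,\ldots,r$, gives the case $k=1$. Since $P$ is commutative, $P_{k-1}\Phi$ is
again a finite dimensional subspace of $\End_P(W)$. The general case follows by
induction. $\Box$

{\bf Almost invariant subspaces}. Let $A$, $B$ and $L$ be as in Theorem
\ref{fields}. As $A$ is simple, it embeds in $B$. It suffices to bound $m$ when
$L=K(x_1,\ldots,x_m)$ is purely transcendental and $m\geq1$. Put
$P:=K[x_1,\ldots,x_m]$. Choose $s\in S$ with $sx_1,\ldots,sx_m\in A$, and then a
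standard filtration of $A$ with
$$sP_1\subseteq A_1.$$
Finally, put $\theta:=e^{1/2}$, so that $\theta<2$.

\begin{lemma}\label{XY}
There are a function $\rho$ with $\gamma(\rho)\leq1$ and nonzero subspaces
$X_k,Y_k\subseteq A_{\rho(k)}$, $k\geq1$, such that for every finite dimensional
subspace $Z\subseteq B$
$$\dim(ZX_kP_k)\leq\theta\dim(ZX_k),\qquad
\dim(P_kY_kZ)\leq\theta\dim(Y_kZ).$$
\end{lemma}

{\it Proof}. Put $\kappa:=1+\frac{1}{2k}$, so that $\kappa^k\leq\theta$. Let
$\rho(k)$ be the least $N\geq1$ with $\dim A_N\leq\kappa\dim A_{N-1}$. If none of
$1,\ldots,N$ has this property then $\kappa^N\leq\dim A_N$. Since $\dim A_N$ is
bounded by a polynomial in $N$, this is impossible for fixed $k$ and $N\gg0$. For
any $\varepsilon>0$ it is also impossible for
$N=\lceil k^{1+\varepsilon}\rceil$ and $k\gg0$. So $\rho(k)$ exists and
$\gamma(\rho)\leq1$.

Let $N=\rho(k)$. The element $s$ is a unit of $B$, and
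$$A_{N-1}s\subseteq(A_{N-1}s)P_1\subseteq A_N,\qquad
P_1A_{N-1}\subseteq s^{-1}A_N.$$
Apply Lemma \ref{pluennecke} to $W=B$, with $P$ acting by right multiplication,
and to $V=A_{N-1}s$. Left multiplications are $P$-endomorphisms, so this gives
$X_k$. Applying the lemma with $P$ acting by left multiplication and $V=A_{N-1}$
gives $Y_k$. $\Box$

{\bf Proof of Theorem \ref{fields}}.

We regard $B$ as a module over $L\ot B$, and hence over $R:=L\ot A$, by the rule
$$(l\ot b)*w:=bwl.$$
For a finite dimensional $K$-subspace $Z\subseteq B$, let $r(Z)$ be the dimension
of the right $L$-space $ZL$. Choosing an $L$-basis of $ZL$ inside $Z$, we see
that $r(Z)\dim P_j\leq\dim(ZP_j)$. By Lemma \ref{XY},
\begin{equation}\label{rank}
r(ZX_j)\cdot\dim P_j\leq\theta\dim(ZX_j).
\end{equation}
For $Z=K$ this gives $\dim P_j\leq\theta\dim A_{\rho(j)}$, so $m\leq n$. We may
therefore assume that $f_A<\infty$, and we have $d:=\lfd_L(R)\leq f_A$. Let
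$\lambda$ be the left return function of the $L$-algebra $R$.

{\it Step 1}. {\em Let $k\geq1$, $j\geq\max\{1,\lambda(\rho(2k))\}$, $Y:=Y_{2k}$
and $V:=YA_jX_jL$. Then $F*V\neq0$ for every $0\neq F\in L\ot P_{2k}$.}

The ring $L\ot L$ is a domain, being a localization of $P\ot P$, and $L\ot B$ is
a free left module over it. So left multiplication by $F$ is an injective
$L$-linear map
$$L\ot Y\to L\ot P_{2k}Y.$$
The target contains $L\ot Y$, and $\dim(P_{2k}Y)<2\dim Y$ by Lemma \ref{XY}.
Hence the image meets $L\ot Y$ nontrivially. That is, there is $y\in L\ot Y$ with
$$0\neq a:=Fy\in L\ot Y\subseteq R_{\rho(2k)}.$$
Take $0\neq w\in X_j$. By Proposition \ref{growth}.(1),
$$0\neq a*(A_jwL)=F*(y*(A_jwL))\subseteq F*V.$$

{\it Step 2}. {\em $m\leq nt/(t+1)$ for every real $t>\max\{d,1\}$.}

Keep the notation of Step 1. By that step, Lemma \ref{vector} applies to $E=L$,
$\Lambda=L\ot P$, $U=L\ot P_k$ and $V$. Since $U*V=P_kYA_jX_jL$, it gives
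$\dim P_k\leq r(P_kYA_jX_j)$. Using (\ref{rank}) and then Lemma \ref{XY} for
$Y=Y_{2k}$, we get
$$\dim P_k\cdot\dim P_j\leq\theta\dim(P_kYA_jX_j)
\leq\theta^2\dim(YA_jX_j)\leq\theta^2\dim A_{\rho(2k)+j+\rho(j)}.$$
The function $k\mapsto\lambda(\rho(2k))$ has degree at most $d<t$, so we may take
$j=\lceil k^t\rceil$ for $k\gg0$. As functions of $k$, the left hand side then
has degree $m+tm$, and the right hand side has degree at most $tn$. This proves
Step 2.

{\it Step 3}. {\em If $d\leq1$ then $m\leq dn$.}

Take $0\neq w\in X_i$. Proposition \ref{growth}.(1) and (\ref{rank}) give
$$\dim A_i\leq r(A_{\lambda(i)}w)\cdot r(A_{i+\lambda(i)}X_i)
\leq\dim A_{\lambda(i)}\cdot
\frac{\theta\dim A_{i+\lambda(i)+\rho(i)}}{\dim P_i}.$$
Taking degrees, $n\leq dn+n-m$.

Thus $m\leq nd/(d+1)$ if $d\geq1$, and $m\leq n\min\{d,\frac12\}$ if $d\leq1$.
These two expressions form a nondecreasing function of $d$, and $d\leq f_A$. The
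theorem follows. $\Box$


\section{Filter Dimensions of Quantum Tori, Proof of Theorem
\ref{sharp}}\label{stori}

Let $K$ be uncountable, with prime field $K_0$ and algebraic closure
$\overline K$. Fix integers $1\leq m<n$ and put $h:=n-m$. For $1\leq k<l\leq n$
choose $q_{kl}\in K^*$ as follows: $q_{kl}=1$ if $l\leq m$, and the $q_{kl}$ with
$l>m$ are algebraically independent over $K_0$. Let $T$ be the algebra generated
by $z_1^{\pm1},\ldots,z_n^{\pm1}$ with the relations
$$z_kz_l=q_{kl}z_lz_k\qquad(k<l).$$
Algebras of this kind were studied by McConnell and Pettit \cite{MP}. As an
iterated skew Laurent extension of $K$, $T$ is a Noetherian domain. It contains
the polynomial algebra $K[z_1,\ldots,z_m]$. The monomials
$z^u:=z_1^{u_1}\cdots z_n^{u_n}$, $u\in\Z^n$, form a basis, and
$$z^uz^v=\omega(u,v)z^vz^u,\qquad
\omega(u,v):=\prod_{k<l}q_{kl}^{u_kv_l-u_lv_k}.$$
Put $\|u\|:=\max_k|u_k|$. The spans $T_i$ of the $z^u$ with $\|u\|\leq i$ form a
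standard filtration with $\dim T_i=(2i+1)^n$. So $\GK(T)=n$. For
$a=\sum c_uz^u$ and $g\in\Z^n$ we write
$$\supp(a):=\{u\,|\,c_u\neq0\},\qquad
a^g:=(z^g)^{-1}az^g=\sum c_u\omega(u,g)z^u.$$
By the independence of the $q_{kl}$, the following holds for all $u,v\in\Z^n$:
\begin{equation}\label{prop}
\text{if $u_l\neq0$ for some $l>m$ and $\omega(u,v)$ is a root of unity, then }
v=\frac{v_l}{u_l}\,u.
\end{equation}

{\bf An interpolation lemma}. The next lemma is a simple instance of the zero
estimates of Masser \cite{Mas}. For independent parameters it can be proved by
specialization.

\begin{lemma}\label{interp}
Let $\xi_{kl}\in K$, $1\leq k\leq r$, $1\leq l\leq s$, be algebraically
independent over $K_0$. There is a constant $c$ such that, for all $i\geq1$, the
matrix
$$\Big(\prod_{k,l}\xi_{kl}^{u_kg_l}\Big),$$
with rows indexed by $\{u\in\Z^r\,|\,\|u\|\leq i\}$ and columns by
$\{g\in\Z^s\,|\,\|g\|\leq ci^{r/s}\}$, has linearly independent rows.
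\end{lemma}

{\it Proof}. Fix $rs$ distinct primes $\ell_{kl}$, all different from the
characteristic of $K$, and let $\ell$ be the largest. Put $t:=(2i+1)^{1/s}$, and
let $p_{kl}$ be the least power of $\ell_{kl}$ that is $\geq t$. Then
$p_{kl}<\ell t$. Let $G:=\prod_{k,l}\Z/p_{kl}\Z$ and $c:=\ell^r3^{r/s}$. We use
the Chinese Remainder Theorem twice.
\begin{itemize}
\item The map $u\mapsto(u_k\bmod p_{kl})_{k,l}\in G$ is injective on the set of
rows, because $\prod_lp_{kl}\geq2i+1$ for each $k$.
\item The map $g\mapsto(g_l\bmod p_{kl})_{k,l}$ sends the set of columns onto
$G$, because $\prod_kp_{kl}\leq(\ell t)^r\leq ci^{r/s}$ for each $l$.
\end{itemize}
Replace each $\xi_{kl}$ by a primitive $p_{kl}$-th root of unity in
$\overline K$. The rows become distinct characters of $G$, each evaluated at all
elements of $G$, so they become linearly independent. Hence some maximal minor is
a nonzero Laurent polynomial over $K_0$. It does not vanish at the algebraically
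independent elements $\xi_{kl}$. $\Box$

{\bf The filter dimension of $T$}. Write $u=(u',u'')\in\Z^m\times\Z^h$. Then
$$\omega(u,(g',0))=\prod_{k\leq m<l}q_{kl}^{-u_lg_k},\qquad
\omega((u',0),(0,g''))=\prod_{k\leq m<l}q_{kl}^{u_kg_l}.$$
The first expression depends on $u$ only through $u''$. A matrix with independent
rows defines a surjective linear map. So Lemma \ref{interp} gives a constant $c$
with the following properties, for all $i\geq1$ and $a=\sum c_uz^u\in T_i$.
\begin{itemize}
\item[(a)] For each $v\in\Z^h$, the element $\sum_{u''=v}c_uz^u$ is a linear
combination of the $a^g$ with $\|g\|\leq ci^{h/m}$.
\item[(b)] If $\supp(a)\subseteq\Z^m\times0$, then each term $c_uz^u$ of $a$ is a
linear combination of the $a^g$ with $\|g\|\leq ci^{m/h}$.
\end{itemize}

\begin{proposition}\label{fdT}
The algebra $T$ is central simple, and $1\leq\fd(T)\leq\max\{m/h,h/m\}$.
\end{proposition}

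{\it Proof}. Let $0\neq a\in T_i$. Use (a) to isolate the terms with one value
$u''=v$, and multiply on the left by $z^{(0,-v)}$. The result is a nonzero
element of $T_i$ supported in $\Z^m\times0$. Use (b) to isolate one of its terms,
and multiply by the inverse of that term. This shows that $1\in T_jaT_j$ with
$j\leq2i+ci^{h/m}+ci^{m/h}$. So $T$ is simple and its return function has degree
at most $\max\{m/h,h/m\}$. On the other hand, $1\in T_jz_1^iT_j$ forces
$2j\geq i$, so that degree is at least $1$.

If $a$ is central then $z^u$ is central for every $u\in\supp(a)$. Commuting $z^u$
with $z_n$ gives $u_1=\cdots=u_{n-1}=0$, and then commuting it with $z_1$ gives
$u_n=0$. So the centre is $K$. $\Box$

{\bf The left filter dimension of $T$}. When $m<h$ there are too few conjugates
to separate all the monomials of an element of $T_i$ in the required degree. We
first reduce to an element whose monomials commute. Step 1 below is the argument
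of Bieri and Strebel \cite{BiSt}, see also \cite{BG}.

\begin{proposition}\label{lfdT}
$\lfd(T)\leq m/h$.
\end{proposition}

{\it Proof}. Let $i\geq1$, and let $j$ be an integer with
$$j\geq c(2i)^{m/h},\qquad j\geq4i^{m/h}.$$
Put $I(a):=TaT_j=\sum_{\|g\|\leq j}Ta^g$. It suffices to show that $I(a)=T$ for
all $0\neq a\in T_i$.

Suppose not, and choose a counterexample $a$ with the fewest terms. Left
multiplication by a monomial does not change $I(a)$. After such a multiplication
we have $a\in T_{2i}$, $0\in\supp(a)$, $I(a)\neq T$, and $I(b)=T$ for every
nonzero sum $b$ of some but not all of the terms of $a$.

Let $H$ be the subgroup of $\Z^n$ generated by $\supp(a)$. It is nonzero, since
$a$ is not a unit. Let $T_H$ be the span of the $z^u$ with $u\in H$. Then
$$J:=\sum_{\|g\|\leq j}T_Ha^g\subseteq I(a)$$
is a proper left ideal of $T_H$.

{\it Step 1}. {\em $\dim(T_H/J)<\infty$.}

Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the Euclidean inner product and
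norm, and let $\Sigma$ be the unit sphere of the real span of $H$. For
$\chi\in\Sigma$, let $\mu$ be the maximum of $\langle\chi,\cdot\rangle$ on
$\supp(a)$. Let $a_\chi$ be the sum of the terms of $a$ at which it is attained.
The set $\supp(a)$ contains $0$ and generates $H$, so $\langle\chi,\cdot\rangle$
is not constant on it. Hence $a_\chi\neq a$, and so
$$1=\sum_{\|g\|\leq j}b_ga_\chi^g\quad\text{for some }b_g\in T.$$
Comparing the parts of both sides supported in $H\cap\chi^\perp$, we may assume
that every $b_g$ is supported in $\{v\in H\,|\,\langle\chi,v\rangle=-\mu\}$. Then
$r_\chi:=-\sum b_g(a-a_\chi)^g$ lies in $T_H$ and satisfies
$$1-r_\chi=\sum b_ga^g\in J,\qquad
\langle\chi,v\rangle<0\ \text{ for all }v\in\supp(r_\chi).$$
These inequalities persist when $\chi$ is moved slightly and $r_\chi$ is kept
fixed. By compactness of $\Sigma$ there are a finite set $\mathcal R$ of the
elements $r_\chi$ and a number $\delta>0$ with this property: for each
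$\chi\in\Sigma$, some $r\in\mathcal R$ has $\langle\chi,v\rangle\leq-\delta$ for
all $v\in\supp(r)$.

Let $0\neq u\in H$, and take such an $r$ for $\chi=u/|u|$. Then
$z^u\equiv z^ur\pmod J$. If $|u|$ is large enough then, for all $v\in\supp(r)$,
$$|u+v|^2\leq|u|^2-2\delta|u|+|v|^2<|u|^2.$$
By induction on the integer $|u|^2$, finitely many monomials span $T_H/J$.

{\it Step 2}. {\em Either $H\subseteq\Z^m\times0$, or $H=\Z u$ with $u_l\neq0$
for some $l>m$.}

Let $N:=\dim(T_H/J)\geq1$. For $u,v\in H$, the units $z^u$ and $z^v$ act on
$T_H/J$. Taking determinants in $z^uz^v=\omega(u,v)z^vz^u$ gives
$\omega(u,v)^N=1$. Now apply (\ref{prop}).

{\it Step 3}. {\em Both cases are impossible.}

In the first case, by (b) and $j\geq c(2i)^{m/h}$, the nonzero constant term of
$a$ lies in $J$. This contradicts $J\neq T_H$.

In the second case $T_H=K[y,y^{-1}]$ with $y:=z^u$, and $a=p(y)$ for a nonzero
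Laurent polynomial $p$ with exponents between $-2i$ and $2i$. So $p$ has at most
$4i$ roots in $\overline K^*$. The elements $a^g=p(\omega(u,g)y)$,
$\|g\|\leq j$, generate the proper ideal $J$, so they have a common root
$y_0\in\overline K^*$. Thus all the numbers $\omega(u,g)y_0$ with $\|g\|\leq j$
are roots of $p$. By (\ref{prop}), the homomorphism $g\mapsto\omega(u,g)$ is
injective on $\{g\in\Z^n\,|\,g_l=0\}$. Therefore $(2j+1)^{n-1}\leq4i$. But
$m(n-1)\geq h$, so $j\geq4i^{m/h}$ implies $j^{n-1}\geq4i$. This is a
contradiction. $\Box$

{\bf Proof of Theorem \ref{sharp}}.

We have seen that $T$ is a central simple finitely generated Noetherian domain of
Gelfand-Kirillov dimension $n$ containing $K[z_1,\ldots,z_m]$. Put $d:=\lfd(T)$.
As $K$ is uncountable, Theorem \ref{main} gives $m\leq nd/(d+1)$, that is,
$d\geq m/h$. With Proposition \ref{lfdT} this yields $\lfd(T)=m/(n-m)$.

If $m\geq h$, Proposition \ref{fdT} gives $m/h=\lfd(T)\leq\fd(T)\leq m/h$. The
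same proposition gives $\fd(T)\geq1$ in all cases. $\Box$


\end{document}
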